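\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\rex}{\rho_{\mathrm{ex}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\uz}{\underline{z}}

\title[Lakes of Wada Rotational Attractors]{Lakes of Wada Rotational Attractors from Three Elementary Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short construction of the Boro\'nski--\v Cin\v c--Liu families of Lakes of Wada rotational attractors near the identity of the sphere. A single explicit formula covers any number of lakes, and the prime ends rotation number is read off from product coordinates on the exterior lake. One assertion of the original theorem needs correction. The rotation number is stated there to be strictly increasing, and we prove that this is impossible for a continuous family, the original one included. In our family it is continuous and non-decreasing. A reparametrisation makes it strictly increasing, but leaves only one-sided continuity at countably many parameters.
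\end{abstract}

\maketitle

\section{Introduction}

The prime ends rotation number measures how a surface homeomorphism turns the boundary of an invariant disk, however complicated that boundary is. This paper concerns its behaviour along families of attractors. The terminology is recalled in Subsection~\ref{surface}. The background is the following analogue of the Poincar\'e--Bendixson Theorem.

\begin{quote}
\textbf{Theorem A (Koropecki and Passeggi \cite{KP}).}
\textit{If a translation line $\Gamma$ of an orientation-preserving sphere homeomorphism accumulates in forward time on no fixed point, then $\Gamma$ is embedded, and $\widetilde\omega(\Gamma)$ is a rotational attractor which does not meet $\Gamma$.}
\end{quote}

Le Roux asked whether a rotational attractor $\widetilde\omega(\Gamma)$ can be bounded by a Lakes of Wada continuum. Boro\'nski, \v Cin\v c and Liu \cite{BCL} showed that it can, even arbitrarily near the identity. They used the inverse limit method of Brown \cite{Brown} and Barge and Martin \cite{BM}, in the parametrised form due to Boyland, de Carvalho and Hall \cite{BCH}. \v Cin\v c and Oprocha \cite{CO} later obtained families of pseudo-circle attractors by the same method.

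\subsection{Statements of the Results}
A continuum in $\Sp$ is an \emph{$n$-separating Lakes of Wada continuum}, $n>2$, if its complement has $n$ components and it is the boundary of each of them. We write $d_H$ for the Hausdorff distance and $d_{C^0}$ for the uniform distance.

\begin{theorem}\label{main}
Let $n>2$. There are orientation-preserving homeomorphisms $\Phi_\epsilon$ of $\Sp$, depending continuously on $\epsilon\in(0,1]$, and $\Phi_\epsilon$-invariant continua $K_\epsilon$, such that:
\begin{enumerate}[(i)]
\item $K_\epsilon$ depends continuously on $\epsilon$ in the metric $d_H$;
\item $\rex(\Phi_\epsilon,K_\epsilon)$ is continuous and non-decreasing in $\epsilon$, and lies in $(0,\frac{\epsilon}{n-1}]$;
\item $K_\epsilon$ is an $n$-separating Lakes of Wada continuum and a rotational attractor;
\item $d_{C^0}(\Phi_\epsilon,\id)\to0$ as $\epsilon\to0$;
\item $h_{\mathrm{top}}(\Phi_\epsilon|_{K_\epsilon})=\log(1+\epsilon)$;
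\item some translation line $\Gamma$ has $\omega(\Gamma)=K_\epsilon$, and $\widetilde\omega(\Gamma)$ is a rotational attractor disjoint from $\Gamma$.
\end{enumerate}
\end{theorem}

This contains every assertion of \cite[Theorem 1.1]{BCL} except one: item (ii) there says \emph{strictly increasing}. (We refer throughout to the arXiv text.) The family built in \cite{BCL} is continuous, and the proof there relies on its continuity. For such families the strict assertion is false.

\begin{proposition}\label{locking}
No continuous family of orientation-preserving homeomorphisms which satisfies (i) and (iii), and has positive entropy on every $K_\epsilon$, has $\rex$ strictly monotone on an interval of parameters.
\end{proposition}

Strictness is recovered by skipping the parameters at which $\rex$ stalls.

\begin{corollary}\label{strict}
There are $\alpha_0>0$ and a strictly increasing, left-continuous function $e:(0,\alpha_0]\to(0,1]$, with $e(\alpha)\to0$ as $\alpha\to0$, such that $\rex(\Phi_{e(\alpha)},K_{e(\alpha)})=\alpha$. The family $(\Phi_{e(\alpha)},K_{e(\alpha)})$ therefore satisfies items (ii)--(vi) of \cite[Theorem 1.1]{BCL} exactly as printed. It satisfies (i) from the left at every $\alpha$, and from both sides at all but countably many $\alpha$.
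\end{corollary}

The printed statement does not itself demand that $\Phi_\epsilon$ be continuous in $\epsilon$. Read in that literal way, it is neither proved nor refuted here. What remains is the following.

\begin{question}
Can a family which is discontinuous in $\epsilon$ satisfy (i) and (iii)--(vi) on a whole interval, with $\rex$ strictly increasing?
\end{question}

Our proof of Theorem~\ref{main} keeps two ideas of \cite{BCL}: their graph map for $n=3$, and the use of backward orbits of its monotone upper map to reach the attractor along arcs. Describing the exterior by the inverse limit of a monotone circle map is an idea from the work of Boyland, de Carvalho and Hall on unimodal maps \cite{BCH2}. The simplification is formula \eqref{BSC}, which extends the graph map to the sphere for all $n$ at once and reduces to the identity at $\epsilon=0$. With it we need no unwrappings and no parametrised embedding theorem. We also dispense with rotation intervals, Hern\'andez-Corbato's theorem on accessible points, and Barge's continuity theorem \cite{Barge}, all of which are used in \cite{BCL}.

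Section~\ref{prelim} contains two short general lemmas, and Section~\ref{circle} introduces the circle maps. Theorem~\ref{main} and Corollary~\ref{strict} are proved in Section~\ref{family}. Section~\ref{lock} proves Proposition~\ref{locking} and is not needed for the rest.

\section{Preliminaries}\label{prelim}

\subsection{Inverse Limit Spaces and Brown's Theorem}
Let $F$ be a continuous surjection of a compact metric space $X$ of diameter at most $1$. Its \emph{inverse limit} is
\[
\widehat X=\{\uz=(z_0,z_1,\dots): F(z_{k+1})=z_k\},\qquad d(\uz,\uz')=\sup_k2^{-k}d(z_k,z_k').
\]
The \emph{shift} $\sigma(\uz)=(F(z_0),z_0,z_1,\dots)$ is a homeomorphism of $\widehat X$. The projections $\pi_k(\uz)=z_k$ are onto, and
\begin{equation}\label{fibres}
\pi_k(\uz)=\pi_k(\uz')\quad\Longrightarrow\quad d(\uz,\uz')\le2^{-k}.
\end{equation}
The next lemma is Brown's theorem \cite{Brown}. The category argument is not new; compare Ancel \cite{Ancel}.

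\begin{lemma}\label{brown}
Let $F$ be a uniform limit of elements of a group $\mathcal G$ of homeomorphisms of $X$, and let $\mathcal M$ be the uniform closure of $\{h\circ\pi_k:h\in\mathcal G,\ k\ge0\}$. Then $\mathcal M$ contains homeomorphisms $\widehat X\to X$ arbitrarily close to $\pi_0$.
\end{lemma}

\begin{proof}
The space $\mathcal M$ is complete and consists of surjections. Given $\eta>0$, the maps whose fibres all have diameter less than $\eta$ form an open subset, by compactness. This subset is dense: for $l\ge k$, the map $h\pi_k=hF^{l-k}\pi_l$ is a limit of maps $h'\pi_l$ with $h'\in\mathcal G$, whose fibres have diameter at most $2^{-l}$. By Baire's theorem the injective maps are dense in $\mathcal M$.
\end{proof}

We use three standard facts about entropy. The shift has the same entropy as $F$ \cite{Bowen70}. A factor map whose fibres have bounded finite cardinality preserves entropy \cite{Bowen71}. A continuous piecewise linear circle map with slopes $\pm\lambda$, $\lambda\ge1$, has entropy $\log\lambda$ \cite{MS,ALM}.

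\subsection{Attractors and Prime Ends Rotation Numbers}\label{surface}
Let $\Phi$ be an orientation-preserving homeomorphism of $\Sp=\mathbb C\cup\{\infty\}$, and let $K\subset\mathbb C$ be a non-degenerate invariant continuum. Its \emph{exterior} $U$ is the component of $\Sp\setminus K$ containing $\infty$; we assume that $U$ is invariant. Put $\Delta=\{|w|>1\}\cup\{\infty\}$, and let $\varphi:\Delta\to U$ be conformal with $\varphi(\infty)=\infty$. We need two facts from prime end theory \cite[Chapter 2]{Pom}.
\begin{itemize}
\item The map $A=\varphi^{-1}\Phi\varphi$ extends to a homeomorphism of $\overline\Delta$.
\item A curve in $U$ which converges to a point of $\partial U$ pulls back to a curve which converges to a point of $\partial\Delta$. The second limit determines the first.
\end{itemize}
The rotation number of $A$ on the counterclockwise circle $\partial\Delta$ is denoted by $\rex(\Phi,K)\in[0,1)$.

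We call $K$ an \emph{attractor} if $K=\bigcap_{k\ge0}\Phi^k(W)$ for a compact set $W$ with $\Phi(W)\subset\operatorname{int}W$. It is \emph{rotational} if moreover $\rex(\Phi,K)\neq0$. A \emph{translation line} is the image $\Gamma$ of a continuous injection $\gamma:\R\to\Sp$ with $\Phi(\gamma(s))=\gamma(s+c)$ for some $c>0$. Put $\omega(\Gamma)=\bigcap_s\overline{\gamma([s,\infty))}$. When $\Gamma$ misses this set, $\widetilde\omega(\Gamma)$ is the complement of the component of $\Sp\setminus\omega(\Gamma)$ containing $\Gamma$.

\begin{lemma}\label{rays}
Let $T$ be an oriented circle, $a$ an orientation-preserving homeomorphism of $T$, and $\psi:T\times\R\to U\setminus\{\infty\}$ a homeomorphism with
\[
\Phi(\psi(\theta,t))=\psi(a(\theta),t-c).
\]
Suppose that the curves $\psi(\cdot,t)$ run counterclockwise and tend to $\infty$ as $t\to+\infty$. If one ray $\psi(\theta,\cdot)$ converges as $t\to-\infty$, then $\rex(\Phi,K)$ is the rotation number of $a$.
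\end{lemma}

\begin{proof}
Identify $T$ and $\partial\Delta$ with $\R/\Z$. Pull the rays back by $\varphi$ and lift them to the universal cover of $\overline\Delta\setminus\{\infty\}$, a half-plane bounded by $\R$. Let $E\subset\R$ be the set of lifts of those $\theta$ whose rays converge in $\Sp$. It is non-empty and invariant under a lift $\widetilde a$ of $a$. The lifted ray of $\theta\in E$ ends at a point $p(\theta)\in\R$.

The rays are disjoint, so $p$ is non-decreasing. Also $p(\theta+1)=p(\theta)+1$, so $p-\id$ is bounded on $E$. Finally, $p\circ\widetilde a=\widetilde A\circ p$ for the corresponding lift $\widetilde A$ of $A|_{\partial\Delta}$. Hence $\widetilde a$ and $\widetilde A$ have the same rotation number.
\end{proof}

\section{Auxiliary Lemma on a Circle Map and its Upper Map}\label{circle}

For $\epsilon\in[0,1]$ put $\lambda=1+\epsilon$, and define $f=f_\epsilon:\R\to\R$ by
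\[
f(x)=\min\{\lambda x,\ 1+\lambda(1-x)\}\quad\text{on }[0,1],\qquad f(x+1)=f(x)+1.
\]
It fixes the integers and has slopes $\pm\lambda$. Its \emph{upper map} $g(x)=\max_{u\le x}f(u)$ (see \cite{ALM}) is continuous, non-decreasing, and commutes with $x\mapsto x+1$. On $[0,1]$, the value $g(x)$ is $\lambda x$ truncated to the interval $[\frac\epsilon2,1+\frac\epsilon2]$. Hence
\begin{equation}\label{bounds}
x\le f(x)\le g(x)\le x+\epsilon .
\end{equation}
Let $V=\{x:f(x)=g(x)\}$, and let $r(\epsilon)=\lim_k g^k(0)/k$ be the rotation number of $g$.

\begin{lemma}\label{upper}
For $\epsilon\in(0,1]$ the following hold.
\begin{enumerate}[(a)]
\item $f(V)=\R$.
\item $0<r(\epsilon)\le\epsilon$, and $r$ is continuous and non-decreasing.
\item The length of $f^k([0,1])$ tends to infinity with $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
The set $V$ contains the interval on which $\frac\epsilon2\le\lambda x\le1+\frac\epsilon2$, and its integer translates. This gives (a). The periodic function $g-\id$ takes values in $(0,\epsilon]$, so $0<r(\epsilon)\le\epsilon$. Each $g^k(0)/k$ is continuous and non-decreasing in $\epsilon$, and differs from $r(\epsilon)$ by at most $1/k$. This gives (b). For $b\ge1$ we have $f([0,b])=[0,g(b)]$. So $f^k([0,1])=[0,g^k(1)]$, and (c) follows from (b).
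\end{proof}

\section{An explicit family near the identity}\label{family}

\begin{proof}[Proof of Theorem~\ref{main}]
Put $m=n-1$.

\medskip
\noindent\textbf{Step 1. Three Elementary Maps.}
\medskip

The lemniscate $G=\{z:|1-z^m|=1\}$ is a rose with $m$ petals meeting at $0$. Its complement consists of the exterior $D_0$ and the interiors $D_1,\dots,D_m$ of the petals. The coordinates given by
\[
1-z^m=e^{2\pi(y+ix)}
\]
cut $\Sp$ into $m$ strips $[j-1,j]\times[-\infty,\infty]$, and $G=\{y=0\}$. The upper halves of the strips form $\overline{D_0}$, where $x\in\R/m\Z$. The lower half of the $j$-th strip, with its two sides glued, is $\overline{D_j}$. All the points $(j,0)$ represent the vertex. In each $D_j$ the set $|y|=\infty$ is a single point $o_j$, and $o_0=\infty$.

Write $t^+=\max\{t,0\}$. For $\epsilon\in[0,1]$ define a bump, a shear and a collapse:
\begin{equation}\label{BSC}
\begin{aligned}
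B(x,y)&=\big(x,\ y+\min\{f(x)-x,\ (\epsilon-|y|)^+\}\big),\\
S(x,y)&=\big(\min\{x+y^+,\ g(x)\},\ y\big),\\
C(x,y)&=\big(x,\ \operatorname{sgn}(y)\,(|y|-\epsilon)^+\big).
\end{aligned}
\end{equation}
These maps respect the gluings: $B$ is the identity on the sides of the strips, $S$ is the identity on $\{y\le0\}$, and $C$ acts in each $\overline{D_j}$ and is the identity on $G$. Set
\[
F=F_\epsilon=C\circ S\circ B:\Sp\to\Sp .
\]
Then $F_\epsilon$ is continuous in $\epsilon$, and $F_0=\id$. Each factor changes only one coordinate, and does so by a non-decreasing function of that coordinate. Multiplying its displacement by $s\in(0,1)$ therefore makes it a homeomorphism. Letting $s\to1$, we see that $(z,\epsilon)\mapsto(F_\epsilon(z),\epsilon)$ is a uniform limit of homeomorphisms of $\Sp\times[0,1]$ which preserve $\epsilon$ and fix each $(\infty,\epsilon)$.

The band $N=\{|y|\le\epsilon\}$ is preserved by $B$ and $S$, and $B$ is the identity outside it. Using \eqref{bounds} we find:
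\begin{enumerate}[(F1)]
\item $F(N)=G$, and $F(x,0)=(f(x),0)$.
\item $F(x,y)=(g(x),y-\epsilon)$ for $y\ge\epsilon$, and $F(x,y)=(x,y+\epsilon)$ for $y\le-\epsilon$.
\item $F(x,y)=(f(x),(y-\epsilon)^+)$ for $x\in V$ and $y\ge0$.
\end{enumerate}
For (F3), note that $B(x,y)$ has height at least $f(x)-x=g(x)-x$, so $S$ gives it the first coordinate $g(x)$.

\medskip
\noindent\textbf{Step 2. The Family of Homeomorphisms.}
\medskip

Let $\Sigma_\epsilon$ be the inverse limit of $F_\epsilon$. Following \cite{BCH}, we treat $\epsilon$ as a coordinate and apply Lemma~\ref{brown} on $\Sp\times[0,1]$, with the group of homeomorphisms which preserve $\epsilon$ and fix each $(\infty,\epsilon)$. This gives a homeomorphism $H(\uz,\epsilon)=(H_\epsilon(\uz),\epsilon)$, where $H_\epsilon:\Sigma_\epsilon\to\Sp$ sends $(\infty,\infty,\dots)$ to $\infty$. Choose $H$ so close to $\pi_0$ that $|H_\epsilon(\uz)-z_0|<|z_0|$ whenever $z_0\in\{y=1\}$. Define
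\[
\Phi_\epsilon=H_\epsilon\,\sigma\,H_\epsilon^{-1},\qquad
\widehat K_\epsilon=\{\uz\in\Sigma_\epsilon:z_k\in G\text{ for all }k\},\qquad
K_\epsilon=H_\epsilon(\widehat K_\epsilon).
\]
The $\Phi_\epsilon$ are the slices of one homeomorphism of $\Sp\times[0,1]$, and $\Phi_0=\id$. So they form a continuous family, they preserve orientation, and \textbf{(iv)} holds.

The set $\widehat K_\epsilon$ is the inverse limit of the surjection $F|_G$, hence an invariant continuum. Given $\uz\in\widehat K_\epsilon$, $\epsilon'$ and $k$, choose $\uz'\in\widehat K_{\epsilon'}$ with $z_k'=z_k$. Then
\[
d(\uz,\uz')\le2^{-k}+\max_{i\le k}d_{C^0}(F_\epsilon^i,F_{\epsilon'}^i).
\]
This bound is symmetric in $\epsilon$ and $\epsilon'$, and $H$ is uniformly continuous, so \textbf{(i)} holds.

By (F1), $F|_G$ is a factor of the map induced by $f$ on $\R/m\Z$, and the fibres have at most $m$ points. The three facts on entropy now give \textbf{(v)}.

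\medskip
\noindent\textbf{Step 3. The Lakes.}
\medskip

From now on fix $\epsilon>0$, and identify $(\Sigma_\epsilon,\sigma,\widehat K_\epsilon)$ with $(\Sp,\Phi_\epsilon,K_\epsilon)$ by $H_\epsilon$. Let $W=\pi_0^{-1}(N)$. By (F1),
\[
\sigma(W)\subset\pi_0^{-1}(G)\subset\operatorname{int}W,\qquad
\bigcap_k\sigma^k(W)=\bigcap_k\pi_k^{-1}(N)=K_\epsilon .
\]
Thus $K_\epsilon$ is an attractor. For $0\le j\le m$ put
\[
L_j=\{\uz:z_k\in D_j\text{ for some }k\}.
\]
By (F1) and (F2), once a backward orbit is in $D_j$ it stays there and tends to $o_j$. So the $n$ sets $L_j$ are open, invariant and disjoint, and their union is the complement of $K_\epsilon$. Moreover, $\sigma^{-k}$ drives every point of $L_j$ to the fixed point $(o_j,o_j,\dots)$. If $O\subset L_j$ is a connected neighbourhood of that point, then $L_j=\bigcup_k\sigma^k(O)$ is connected. Hence the $L_j$ are the components of $\Sp\setminus K_\epsilon$, and $L_0$ is the exterior.

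By invariance, the set $\pi_k(L_j)$ does not depend on $k$ and is mapped into itself by $F$. It contains $D_j$, hence a petal by (F2), hence all of $G$ by (F1) and Lemma~\ref{upper}(c). By \eqref{fibres}, every point of $K_\epsilon$ lies within $2^{-k}$ of $L_j$, for every $k$. So $\partial L_j=K_\epsilon$, and $K_\epsilon$ is an $n$-separating Lakes of Wada continuum.

\medskip
\noindent\textbf{Step 4. The Rotation Number and the Translation Line.}
\medskip

Let $T$ be the inverse limit of $g$ on $\R/m\Z$. Denote its points by $\theta=(x_0,x_1,\dots)$ and its shift by $a$. The map $g$ is a limit of the homeomorphisms $(1-s)\,\id+sg$. By Lemma~\ref{brown}, $T$ is a circle, which can be oriented so that $\theta\mapsto x_0$ has degree one. This map semiconjugates $a$ to $g$. Therefore $a$ preserves orientation and has rotation number $r(\epsilon)/m$.

For $(\theta,t)\in T\times\R$, let $\psi(\theta,t)$ be the point $\uz$ with
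\[
z_k=(x_k,\ t+k\epsilon)\quad\text{whenever }t+k\epsilon\ge0 .
\]
By (F1) and (F2), $\psi$ is well defined and maps $T\times(-k\epsilon,\infty)$ homeomorphically onto $\pi_k^{-1}(D_0\setminus\{\infty\})$. So $\psi:T\times\R\to L_0\setminus\{\infty\}$ is a homeomorphism, and
\[
\sigma(\psi(\theta,t))=\psi(a(\theta),t-\epsilon).
\]
The curves $\psi(\cdot,t)$ tend to $\infty$ as $t\to+\infty$. They run counterclockwise, because the choice of $H$ makes $\psi(\cdot,1)$ wind once counterclockwise about $0$.

By Lemma~\ref{upper}(a), there is $\theta\in T$ with $x_k\in V$ for all $k$. By (F3), the $k$-th coordinate of $\psi(\theta,t)$ is then $(x_k,(t+k\epsilon)^+)$ for \emph{every} $k$. So this ray converges as $t\to-\infty$, and Lemma~\ref{rays} gives
\[
\rex(\Phi_\epsilon,K_\epsilon)=r(\epsilon)/m .
\]
With Lemma~\ref{upper}(b), this proves \textbf{(ii)} and completes \textbf{(iii)}.

Finally, choose a path $u$ from $[-\epsilon,0]$ \emph{onto} $T$ with $u(0)=a(u(-\epsilon))$, and extend it to $\R$ by $u(s+\epsilon)=a(u(s))$. The curve $\gamma(s)=\psi(u(s),-s)$ is injective, and $\sigma(\gamma(s))=\gamma(s+\epsilon)$. Its image $\Gamma\subset L_0$ is thus a translation line.

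The arc $\Gamma_0=\gamma([-\epsilon,0])$ lies in $W$, so $\omega(\Gamma)\subset K_\epsilon$. Its projection $\pi_0(\Gamma_0)$ meets every segment $\{x\}\times[0,\epsilon]$. By (F3) and Lemma~\ref{upper}(a),
\[
\pi_k(\sigma^{k+1}(\Gamma_0))=F(\pi_0(\Gamma_0))=G\qquad\text{for all }k .
\]
Now \eqref{fibres} gives $\omega(\Gamma)=K_\epsilon$. Hence $\widetilde\omega(\Gamma)=\Sp\setminus L_0$, which misses $\Gamma$. This set is an attractor by the argument of Step 3, with $\{y\le\epsilon\}$ in place of $N$. Its exterior is $L_0$, so it is rotational. This proves \textbf{(vi)}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{strict}]
Put $\alpha_0=r(1)/m$ and $e(\alpha)=\min\{\epsilon:r(\epsilon)=m\alpha\}$. By Lemma~\ref{upper}(b), $e$ is well defined, strictly increasing and left-continuous, and it tends to $0$ with $\alpha$. Being monotone, it has at most countably many discontinuities.
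\end{proof}

\section{Mode Locking in Continuous Families}\label{lock}

A plateau can be seen by hand. If $1.9\le\lambda\le2$ and $v=(\lambda-1)/2$, then $g(v)=\lambda v$ and $g^2(v)=v+1$, so $r=1/2$ on this whole range. These slopes also occur in the family of \cite{BCL}, where strict monotonicity of the rotation number is inferred from monotonicity of the maps. We now show that no other continuous family avoids the problem.

We use two classical results, with the spherical metric \cite[Sections 1.4 and 2.2]{Pom}.
\begin{itemize}
\item By Carath\'eodory's kernel theorem, if non-degenerate continua in $\mathbb C$ vary continuously in $d_H$, then the Riemann maps of their exteriors, normalised at $\infty$, vary continuously in the locally uniform topology.
\item By Wolff's lemma, there is an absolute constant $c$ with the following property. If $h$ is a conformal injection of an open subset of $\Sp$ into $\Sp$, $w\in\Sp$ and $0<\eta<1$, then some circle about $w$ with radius in $(\eta,\sqrt\eta)$ has $h$-image of total length at most $c/\sqrt{\log(1/\eta)}$.
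\end{itemize}
The first part of the proof below is a version of Barge's continuity theorem \cite{Barge}. The second is the classical locking argument for circle homeomorphisms.

\begin{proof}[Proof of Proposition~\ref{locking}]
Let $\epsilon$ range over a compact interval, and put $A_\epsilon=\varphi_\epsilon^{-1}\Phi_\epsilon\varphi_\epsilon$ as in Subsection~\ref{surface}. By the kernel theorem, $A_\epsilon$ is continuous in $\epsilon$, uniformly on compact subsets of $\Delta$. To extend this to $\overline\Delta$, it suffices to prove equicontinuity at $\partial\Delta$.

Let $\zeta\in\partial\Delta$, and let $O$ be its $\eta$-neighbourhood in $\Delta$. Below, \emph{small} means of diameter tending to $0$ with $\eta$, uniformly in $\zeta$ and $\epsilon$. Wolff's lemma gives a crosscut $\beta$ of $\Delta$ which separates $O$ from $\infty$ and has $\varphi_\epsilon(\beta)$ small. Then the crosscut $\Phi_\epsilon\varphi_\epsilon(\beta)$ is small too. Apply Wolff's lemma to $\varphi_\epsilon^{-1}$, using circles which surround this crosscut and are centred at one of its ends. We obtain a small crosscut of $\Delta$ separating $A_\epsilon(\beta)$ from $\infty$, so $A_\epsilon(\beta)$ is small. Now $A_\epsilon(\beta)$ separates $A_\epsilon(O)$ from the point $A_\epsilon(\infty)$, which stays in a compact subset of $\Delta$. Hence $A_\epsilon(O)$ is small, as required.

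The maps $A_\epsilon|_{\partial\Delta}$ therefore have lifts $\widetilde A_\epsilon$ which are continuous in $\epsilon$, and so are their rotation numbers. Suppose that these are strictly monotone. Then they take a rational value $p/q$ at some interior parameter $\epsilon_*$. If $\widetilde A_{\epsilon_*}^{\,q}(x)>x+p$ for some $x$, the same inequality holds for nearby $\epsilon$. The rotation number is then at least $p/q$ on both sides of $\epsilon_*$, a contradiction. The opposite inequality is excluded in the same way.

So $A_{\epsilon_*}^q$ is the identity on $\partial\Delta$, and $\Phi_{\epsilon_*}^q$ fixes every point of $K_{\epsilon_*}$ that is the limit of a curve in the exterior. Such points are dense in the boundary of the exterior, which is all of $K_{\epsilon_*}$ by (iii). Thus $\Phi_{\epsilon_*}|_{K_{\epsilon_*}}$ is periodic and has entropy zero, contrary to the hypothesis.
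\end{proof}

\begin{thebibliography}{99}

\bibitem{ALM} L. Alsed\`a, J. Llibre and M. Misiurewicz, \emph{Combinatorial dynamics and entropy in dimension one}, 2nd ed., World Scientific, 2000.

\bibitem{Ancel} F. D. Ancel, \emph{An alternative proof of M. Brown's theorem on inverse sequences of near homeomorphisms}, in: Geometric topology and shape theory, Lecture Notes in Math. 1283, Springer, 1987.

\bibitem{Barge} M. Barge, \emph{Prime end rotation numbers associated with the H\'enon maps}, in: Continuum theory and dynamical systems, Lecture Notes in Pure and Appl. Math. 149, Dekker, 1993, 15--33.

\bibitem{BM} M. Barge and J. Martin, \emph{The construction of global attractors}, Proc. Amer. Math. Soc. 110 (1990), 523--525.

\bibitem{BCL} J. P. Boro\'nski, J. \v Cin\v c and X.-C. Liu, \emph{Prime ends dynamics in parametrised families of rotational attractors}, J. London Math. Soc. (2) 102 (2020), 557--579; arXiv:1906.04640.

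\bibitem{Bowen70} R. Bowen, \emph{Topological entropy and Axiom A}, Proc. Sympos. Pure Math. 14 (1970), 23--41.

\bibitem{Bowen71} R. Bowen, \emph{Entropy for group endomorphisms and homogeneous spaces}, Trans. Amer. Math. Soc. 153 (1971), 401--414.

\bibitem{BCH} P. Boyland, A. de Carvalho and T. Hall, \emph{Inverse limits as attractors in parameterized families}, Bull. London Math. Soc. 45 (2013), 1075--1085; arXiv:1205.5660.

\bibitem{BCH2} P. Boyland, A. de Carvalho and T. Hall, \emph{Natural extensions of unimodal maps: virtual sphere homeomorphisms and prime ends of basin boundaries}, Geom. Topol. 25 (2021); arXiv:1704.06624.

\bibitem{Brown} M. Brown, \emph{Some applications of an approximation theorem for inverse limits}, Proc. Amer. Math. Soc. 11 (1960), 478--483.

\bibitem{CO} J. \v Cin\v c and P. Oprocha, \emph{Parameterized family of annular homeomorphisms with pseudo-circle attractors}, arXiv:2305.06467.

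\bibitem{KP} A. Koropecki and A. Passeggi, \emph{A Poincar\'e--Bendixson theorem for translation lines and applications to prime ends}, Comment. Math. Helv. 94 (2019); arXiv:1701.04644.

\bibitem{MS} M. Misiurewicz and W. Szlenk, \emph{Entropy of piecewise monotone mappings}, Studia Math. 67 (1980), 45--63.

\bibitem{Pom} Ch. Pommerenke, \emph{Boundary behaviour of conformal maps}, Springer, 1992.

\end{thebibliography}

\end{document}
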